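\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ic}[1]{\overline{#1}}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
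\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Projective dimension and integral closures]
{Pseudo-rational rings, projective dimension, and the integral closures of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Brian\c con--Skoda theorem places the integral closure of a power of an ideal inside every reduction of the ideal, with the analytic spread as exponent. This paper concerns how far the exponent can be lowered. We start with the terminology, for which \cite{HS} is a general reference.

\begin{definition}
Let $I$ be an ideal of a Noetherian local ring $(R,\m)$. Its \emph{integral closure} $\ic I$ consists of the roots in $R$ of polynomials $z^k+c_1z^{k-1}+\dots+c_k$ with $c_j\in I^j$. An ideal $J\subseteq I$ is a \emph{reduction} of $I$ if $JI^k=I^{k+1}$ for some $k$. The \emph{analytic spread} of $I$ is the dimension of $\bigoplus_k I^k/\m I^k$.
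\end{definition}

The following theorem is due to Brian\c con and Skoda \cite{BS} for convergent power series rings, to Lipman and Sathaye \cite{LS} for regular rings, and to Aberbach and Huneke \cite[Theorems 3.6 and 3.7]{AH} for F-rational rings and for rational singularities in characteristic $0$. For pseudo-rational rings, Lipman and Teissier \cite{LT} obtained a weaker form, and the full statement was proved recently by Ma, McDonald, R.G., and Schwede.

\begin{theorem}[{\cite[Corollary A]{MMRS}}]\label{bs}
Let $R$ be a pseudo-rational local ring, $I$ an ideal of analytic spread $\ell$, and $J$ a reduction of $I$. Then $\ic{I^{\ell+w}}\subseteq J^{w+1}$ for all $w\ge0$.
\end{theorem}

Aberbach and Huneke also found that one power of $I$ can be saved when $R$ is Gorenstein and $R/I$ is Cohen--Macaulay \cite[Theorem 4.1]{AH}. Aberbach and Hosry weakened the hypothesis on $R/I$.

\begin{theorem}[{\cite[Theorem 4.2]{AHo}}]\label{aho}
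Let $R$ be a $d$-dimensional F-rational Gorenstein local ring of positive characteristic, and let $I$ have height $g$ and analytic spread $\ell>g$. Suppose that the associated primes of $I$ have height less than $\ell$ and that $\depth R/I>d-\ell$. Then $\ic{I^{\ell-1}}\subseteq J$ for every reduction $J$ of $I$.
\end{theorem}

They close their paper by asking whether $\ic{I^{\ell-2}}\subseteq J$ when $\ell-g\ge2$.

We show that a fixed fraction of the exponent can be saved when $I$ has finite projective dimension, and we find the exact amount. Let $R$ be pseudo-rational, with residue characteristic $0$ or greater than $\ell$, and let $h=\pd R/I\ge 2$ be finite. Theorem \ref{main} gives
\begin{equation}\label{formula}
\ic{I^{n+w}}\subseteq J^{w+1}\quad\text{for all } w\ge0,
\qquad\text{where}\quad
n=\ell-\left\lfloor\frac{\ell-2}{h-1}\right\rfloor .
\end{equation}
By Theorem \ref{sharp}, this $n$ is the least possible for every pair $\ell\ge h\ge2$. The result is new already for regular rings, where it applies to every ideal, with $h=\dim R-\depth R/I$. For $h=2$ it holds in all characteristics and gives $n=2$: the integral closure of the square of a perfect ideal of height two lies in every reduction, however large the analytic spread. For $h\ge3$ and residue characteristic between $2$ and $\ell$, our general bound is the weaker $n=\ell-\lfloor(\ell-1)/h\rfloor$. We do not know whether \eqref{formula} always holds in that case.

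Without finite projective dimension, we prove that the exponent $\ell-1$ suffices, for all $w$ and in all characteristics, as soon as $\Ext^\ell_R(R/I,R)=0$ (Theorem \ref{gor}). This contains Theorem \ref{aho} for excellent rings. The question of Aberbach and Hosry has a negative answer as stated (Example \ref{segre}). For perfect ideals in characteristic $0$, the answer is positive when $\ell\ge2g$ and negative when $\ell=2g-1$ and $g\geq 3$.

The proof has two parts. The first follows \cite{MMRS}: a twisted Koszul complex on the blowup of $I$ is exact (compare \cite{L}), and pseudo-rationality allows one to descend from the blowup to $R$. When the exponent is $\ell-s$, this argument leaves an obstruction, which factors through a quotient $T_s$ of the Koszul complex. The second part is the new one. We factor the projection onto $T_s$ through a complex of projective modules of length $s(h-1)+1$, and the obstruction vanishes once this length is less than $\ell$. The next section recalls what we need about pseudo-rational rings.

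\section{Pseudo-rational Rings}

\begin{definition}[{\cite[Section 2]{LT}}]
A Noetherian local ring $(R,\m)$ of dimension $d$ is \emph{pseudo-rational} if it is normal, Cohen--Macaulay and analytically unramified, and $H^d_\m(R)\to H^d_\m(\bR\Gamma(Y,\cO_Y))$ is injective whenever $Y\to\Spec R$ is proper and birational with $Y$ normal.
\end{definition}

Regular local rings are pseudo-rational, and so are the local rings of varieties with rational singularities in characteristic $0$ \cite{LT}. Smith \cite{Sm} showed the same for excellent F-rational local rings. The property passes from $R$ to $R[t]_{\m R[t]}$ \cite[Section 2]{LT}. We use pseudo-rationality through the following splitting, whose proof goes back to Kov\'acs \cite{K}.

\begin{theorem}[{\cite[Section 3]{MMRS}}]\label{split}
If $R$ is a pseudo-rational local ring and $Y\to\Spec R$ is proper and birational with $Y$ integral, then $R\to\bR\Gamma(Y,\cO_Y)$ has a left inverse in the derived category of $R$.
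\end{theorem}

Complexes are indexed homologically, and $M[r]$ denotes $M$ placed in degree $r$. A power $I^j$ with $j\le0$ is the unit ideal.

\section{Koszul Complexes and Projective Dimension}

We begin with the construction on which the main theorem rests. Let $S$ be a Noetherian graded ring, $I$ a homogeneous ideal, and $b_1,\dots,b_r$ homogeneous elements of $I$. In this construction all modules are finitely generated and graded, and the maps between complexes preserve the grading. Let $F$ be free on $e_1,\dots,e_r$, with $\deg e_j=\deg b_j$, and let $K=\bigwedge F$ be the Koszul complex of the $b_j$. If $\partial_j$ denotes contraction with the dual basis vector $e_j^*$, then
\begin{equation}\label{euler}
d=\sum_j b_j\partial_j,\qquad d\partial_j=-\partial_jd,\qquad
\sum_j e_j\wedge\partial_jx=ix\quad(x\in K_i).
\end{equation}
For $s\ge0$ put
\[
K^{(s)}=\bigoplus_i I^{s-i}K_i,\qquad T_s=K/K^{(s)}.
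\]
These are complexes, $T_s$ vanishes in degrees $\ge s$, and $T_1=S/I$. Multiplication by an element of $I$ or of $F$ carries $K^{(s)}$ into $K^{(s+1)}$, so it induces a map $T_s\to T_{s+1}$.

\begin{definition}
The projection $K\to T_s$ has \emph{length at most $m$} if it is a composite of chain maps $K\xrightarrow{\tau}D\xrightarrow{\rho}T_s$, where $D$ is a complex of projective modules concentrated in degrees $0,\dots,m$.
\end{definition}

\begin{lemma}\label{resolve}
Suppose that $K\to T_s$ factors through a complex $C$ concentrated in degrees $0,\dots,m$, with $\pd C_i\le m-i$ for these $i$. Then it has length at most $m$.
\end{lemma}

\begin{proof}
Choose a surjective quasi-isomorphism $D\to C$, with $D$ a complex of projective modules in nonnegative degrees. Filtering $C$ by its terms shows that $\Ext^{m+1}(C,N)=0$ for every module $N$. As $D$ is exact in degrees above $m$, the cokernel of $D_{m+1}\to D_m$ is therefore projective. Replace $D_m$ by this cokernel and the higher terms by zero. We still have a surjective quasi-isomorphism $D\to C$, and $K\to C$ lifts along it because $K$ is a bounded complex of free modules.
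\end{proof}

\begin{proposition}\label{step}
Let $\pd S/I\le h$, where $h\ge2$, and suppose that $K\to T_s$ has length at most $m$, where $m\ge s\ge1$. Then
\begin{enumerate}
\item $K\to T_{s+1}$ has length at most $m+h$;
\item if $m$ is a unit of $S$, then $K\to T_{s+1}$ has length at most $m+h-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a factorization $K\xrightarrow{\tau}D\xrightarrow{\rho}T_s$ as in the definition. Since $D_i$ is projective, $ID_i=I\otimes D_i$, and this module has projective dimension at most $h-1$. Form the pushout
\[
B'=(K\oplus ID)/\{(x,-\tau x):x\in IK\}.
\]
It fits in an exact sequence of complexes
\[
0\longrightarrow ID\longrightarrow B'\longrightarrow K/IK\longrightarrow0.
\]
Because $dK\subseteq IK$, we have
\begin{equation}\label{glue}
dx=\tau(dx)\quad\text{in } B',\qquad\text{for all } x\in K.
\end{equation}
The projection $K\to T_{s+1}$ and the map $ID\to T_{s+1}$ given by $y\otimes v\mapsto y\rho(v)$ agree on $IK$. They define a chain map $\beta\colon B'\to T_{s+1}$.

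If $i>m$, then $B'_i=K_i/IK_i$, and the differential vanishes on it, since $\tau(dx)=d\tau(x)=0$ for $x\in K_i$. Thus $B'_{>m}$ is a subcomplex. It is killed by $\beta$, because $T_{s+1}$ vanishes in degrees above $s$ and $m\ge s$. Hence $K\to T_{s+1}$ factors through $B=B'/B'_{>m}$. This complex lies in degrees $0,\dots,m$, and its terms have projective dimension at most $h$. Lemma \ref{resolve} gives (1).

For (2) we change the map out of $K$ so that it misses the quotient $K_m/IK_m$ of $B_m$. Define a complex $E$ by
\[
E_i=B_i\oplus(F\otimes D_{i-1}),\qquad d(e_j\otimes v)=b_jv-e_j\otimes dv,
\]
where $B$ is a subcomplex and $b_jv$ is taken in $ID\subseteq B$. Extend $\beta$ to $E$ by $\beta(e_j\otimes v)=e_j\wedge\rho(v)$. By the Leibniz rule this is a chain map $E\to T_{s+1}$. Now define $\sigma\colon K\to E$ by
\[
\sigma(x)=\Bigl(1-\frac im\Bigr)x+\frac1m\sum_j e_j\otimes\tau(\partial_jx),
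\qquad x\in K_i.
\]
From \eqref{euler} and \eqref{glue} we get
\begin{align*}
d\sigma(x)&=\Bigl(1-\frac im\Bigr)dx+\frac1m\tau(dx)
-\frac1m\sum_j e_j\otimes\tau(d\partial_jx)\\
&=\Bigl(1-\frac{i-1}m\Bigr)dx+\frac1m\sum_j e_j\otimes\tau(\partial_jdx)
=\sigma(dx),
\end{align*}
so $\sigma$ is a chain map. The last identity in \eqref{euler} shows that $\beta\sigma$ is the projection $K\to T_{s+1}$.

The coefficient $1-i/m$ is zero for $i=m$. Therefore $\sigma$ takes values in the subcomplex $C\subseteq E$ whose nonzero terms are
\[
C_i=E_i\quad(i<m),\qquad
C_m=ID_m\oplus(F\otimes D_{m-1}),\qquad
C_{m+1}=F\otimes D_m.
\]
Their projective dimensions are at most $h$, $h-1$ and $0$, respectively. As $h\ge2$, each $C_i$ has projective dimension at most $m+h-1-i$, and Lemma \ref{resolve} gives (2).
\end{proof}

\begin{corollary}\label{length}
Let $R$ be a Noetherian local ring and $I$ an ideal with $2\le h=\pd R/I<\infty$. Form $K$ and $T_s$ from the ideal $IS$ of $S=R[y_0,\dots,y_w]$ and linear forms $b_1,\dots,b_r\in IS$. For $s\ge1$, the projection $K\to T_s$ has length at most $sh$. It has length at most $s(h-1)+1$ if the integers $j(h-1)+1$ with $1\le j<s$ are units of $R$, or if $h=2$.
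\end{corollary}

\begin{proof}
For $s=1$ apply Lemma \ref{resolve} to $C=T_1=S/IS$. Induction with Proposition \ref{step} then proves everything except the assertion about $h=2$.

If $h=2$, the Hilbert--Burch theorem says that $I$ is an element of $R$ times the ideal of maximal minors of a $(k+1)\times k$ matrix. Let $S_0$ be the polynomial ring over $\mathbb Z$ on the entries of a generic $(k+1)\times k$ matrix and a variable $\eta$, all of degree $0$, and on variables $u_{j\nu}$ of degree $1$. Let $\Delta_\nu$ be the maximal minors of the generic matrix, and let $I_0$ be generated by the $\eta\Delta_\nu$. There is a graded map $S_0\to S$ with $I_0S=IS$ that sends $\eta\sum_\nu u_{j\nu}\Delta_\nu$ to $b_j$. The $q$th power of $(\Delta_1,\dots,\Delta_{k+1})$ has a free resolution of length at most $q$ \cite[Section 5]{ABW}. So the complex $T_s$ formed over $S_0$ has $i$th term of projective dimension at most $s+1-i$, and by Lemma \ref{resolve} its projection has length at most $s+1$. Tensor such a factorization with $S$, and compose with the natural map to the complex $T_s$ formed over $S$.
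\end{proof}

We next relate $T_s$ to integral closure. Let $I$ be an ideal of a local ring $R$ with a reduction $J=(a_1,\dots,a_\ell)$, and fix $w\ge0$. Set $r=\ell+w$ and $S=R[y_0,\dots,y_w]$, and define linear forms $b_j\in JS$ by
\[
b_1+b_2z+\dots+b_rz^{r-1}
=(a_1+a_2z+\dots+a_\ell z^{\ell-1})(y_0+y_1z+\dots+y_wz^w).
\]
Form $K$, $K^{(s)}$ and $T_s$ from $IS$ and these $b_j$. Write $\cK$, $\cK^{(s)}$ and $\cT_s$ for the associated complexes of sheaves on $\PP=\Proj S$. Then $\cK_i$ is a sum of copies of $\cO(-i)$, and $\cK_r=\cO(-r)$. The passage to $\PP$ lets us treat all powers of $J$ by means of Koszul complexes. It is modeled on Kempf's geometric construction of the Eagon--Northcott complex (see \cite{W}), which replaces the direct use of that complex in \cite{MMRS}. Below, $\Hom$ on $\PP$ is taken in the derived category.

\begin{theorem}\label{criterion}
With this notation, assume that $R$ is pseudo-rational and $0\le s<\ell$. If the map
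\[
\Hom(\cT_s,\cO(-r)[r])\longrightarrow\Hom(\cK,\cO(-r)[r])
\]
is zero, then $\ic{I^{\ell-s+w}}\subseteq J^{w+1}$.
\end{theorem}

\begin{proof}
The ring $R$ is a domain, and we may assume $I\ne0$. Let $x\in\ic{I^{r-s}}$, and let $\chi\colon\cK\to\cO(-r)[r]$ be multiplication by $x$ on $\cK_r$. We first show that $\chi=0$ in the derived category.

Let $Y$ be the blowup of $I\cdot\ic{I^{r-s}}$. Then $\cL=I\cO_Y$ and $\ic{I^{r-s}}\cO_Y$ are invertible. An invertible ideal sheaf has no proper reduction, so $J\cO_Y=\cL$ and $x$ is a section of $\cL^{r-s}$. Let $\pi\colon Y'=Y\times_R\PP\to\PP$ be the projection, and write $\cL$ also for its pullback to $Y'$. The $b_j$ generate $\cL(1)$, since a product of two nonzero polynomials over a field is nonzero. Thus the complex $\cC$ with terms
\[
\cC_i=\cL^{s-i}\otimes\pi^*\cK_i
\]
and with the Koszul differential is exact: it is a twist of the Koszul complex of a surjection onto $\cO_{Y'}$.

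For every $i$, including $i>s$, we have $I^{s-i}\cO_Y\subseteq\cL^{s-i}$. This gives a chain map $\cK^{(s)}\to\pi_*\cC$. Multiplication by $x$ on $\cC_r=\cL^{s-r}(-r)$ gives a chain map $\cC\to\cO_{Y'}(-r)[r]$. It follows that the composite
\[
\cK^{(s)}\longrightarrow\cK\xrightarrow{\ \chi\ }\cO(-r)[r]
\longrightarrow\bR\pi_*\cO_{Y'}(-r)[r]
\]
factors through $\bR\pi_*\cC=0$. The last arrow has a left inverse, by Theorem \ref{split}, flat base change and the projection formula. Hence $\chi$ vanishes on $\cK^{(s)}$ and factors through $\cT_s$. By hypothesis, $\chi=0$.

The self-duality of the Koszul complex identifies $\Hom(\cK,\cO(-r)[r])$ with the hypercohomology $\mathbb H^0(\PP,\cK)$. Up to sign, it takes $\chi$ to the image of $x$ under
\[
R=H^0(\PP,\cK_0)\longrightarrow\mathbb H^0(\PP,\cK).
\]
So this image is zero. Let $\cT'$ be the quotient $\cT_{w+1}$ of $\cK$ formed with $J$ in place of $I$. Its $i$th term is a sum of copies of $\cO(-i)/J^{w+1-i}\cO(-i)$, and it vanishes for $i>w$. On projective $w$-space over any ring, $\cO(-i)$ has no cohomology for $1\le i\le w$. Consequently $\mathbb H^0(\PP,\cT')=R/J^{w+1}$. The image of $x$ in this group is zero, so $x\in J^{w+1}$.
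\end{proof}

For $s=0$ we have $\cT_0=0$ and recover Theorem \ref{bs}. Larger $s$ gives the main result.

\begin{theorem}\label{main}
Let $R$ be a pseudo-rational local ring, and let $I$ be an ideal of analytic spread $\ell\ge2$ with $h=\pd R/I<\infty$. Let $s\ge0$ satisfy one of the following conditions.
\begin{enumerate}
\item $s(h-1)\le\ell-2$, and either $h=2$ or the integers $j(h-1)+1$ with $1\le j<s$ are units of $R$.
\item $sh\le\ell-1$.
\end{enumerate}
Then $\ic{I^{\ell-s+w}}\subseteq J^{w+1}$ for every reduction $J$ of $I$ and every $w\ge0$. In particular, \eqref{formula} holds if the residue characteristic is $0$ or greater than $\ell$, or if $h=2$.
\end{theorem}

\begin{proof}
The ideal $I$ is not principal, so $h\ge2$ and $s<\ell$. The faithfully flat extension $R\to R[t]_{\m R[t]}$ preserves the hypotheses, so we may assume that the residue field is infinite. Then $J$ contains a reduction generated by $\ell$ elements, and we may replace $J$ by it.

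We check the hypothesis of Theorem \ref{criterion}, which is trivial for $s=0$. For $s\ge1$, Corollary \ref{length} shows that $\cK\to\cT_s$ factors through a complex $\cD$ of vector bundles in degrees $0,\dots,\ell-1$. For $i$ in this range,
\[
\Hom(\cD_i[i],\cO(-r)[r])=H^{r-i}(\PP,\cD_i^\vee(-r))=0,
\]
because $r-i>w$ and $\PP$ is covered by $w+1$ affine open sets. Hence $\Hom(\cD,\cO(-r)[r])=0$, as required.

For the last assertion take $s=\lfloor(\ell-2)/(h-1)\rfloor$. The integers listed in (1) are then less than $\ell$.
\end{proof}

The next statement applies, for example, when $R$ is regular and $R/I$ is Cohen--Macaulay.

\begin{corollary}\label{perfect}
Let $R$ be a pseudo-rational local ring, $I$ a perfect ideal of height $g\ge2$ and analytic spread $\ell$, and $J$ a reduction of $I$. Let $w\ge0$.
\begin{enumerate}
\item If $g=2$, then $\ic{I^{w+2}}\subseteq J^{w+1}$.
\item If $\ell>2g$, or if $\ell=2g$ and $g$ is a unit of $R$, then $\ic{I^{\ell-2+w}}\subseteq J^{w+1}$.
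\end{enumerate}
\end{corollary}

\begin{proof}
Here $h=g$. Apply Theorem \ref{main} with $s=\ell-2$ for (1), and with $s=2$ for (2).
\end{proof}

\section{Pseudo-rational Gorenstein Rings}

For $s=1$ the obstruction in Theorem \ref{criterion} can be computed without any assumption on projective dimension. The resulting theorem needs the vanishing of only one module.

\begin{theorem}\label{gor}
Let $(R,\m)$ be a pseudo-rational local ring of dimension $d$, and let $I$ be an ideal of analytic spread $\ell\ge2$ with $\Ext^\ell_R(R/I,R)=0$. Then
\[
\ic{I^{\ell-1+w}}\subseteq J^{w+1}
\]
for every reduction $J$ of $I$ and every $w\ge0$. The hypothesis on $\Ext$ holds if $R$ is Gorenstein and $H^{d-\ell}_\m(R/I)=0$, and so if $R$ is Gorenstein and $\depth R/I>d-\ell$.
\end{theorem}

\begin{proof}
As before, we may assume that $J$ has $\ell$ generators. The sheaf $\cT_1$ is the pullback of $R/I$ along the flat map $\PP\to\Spec R$. Since $r>w$, the sheaf $\cO(-r)$ has cohomology only in degree $w$, where it is a finitely generated free $R$-module. By adjunction,
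\[
\Hom(\cT_1,\cO(-r)[r])=\Ext_R^{r-w}\bigl(R/I,H^w(\PP,\cO(-r))\bigr).
\]
This is zero because $r-w=\ell$, and Theorem \ref{criterion} applies. The last assertion is local duality.
\end{proof}

A second power cannot be saved in this generality. The Cohen--Macaulay property of $R/I$ also does not suffice when $R$ is not Gorenstein. One family of examples shows both facts.

\begin{example}\label{segre}
Let $k$ be a field, $\ell\ge3$ and $a\ge1$. Let $R$ be the localization of
\[
k[x_iy_j:1\le i\le\ell,\ 0\le j\le a]
\]
at its homogeneous maximal ideal. This Segre product is a direct summand of a polynomial ring. So $R$ is F-rational in positive characteristic and has rational singularities in characteristic $0$. It is Gorenstein exactly when $a=\ell-1$. Put
\[
I=(x_1y_0,\dots,x_\ell y_0)^a,\qquad J=\bigl((x_1y_0)^a,\dots,(x_\ell y_0)^a\bigr).
\]
Then $I$ has height one and analytic spread $\ell$, and $J$ is a reduction of $I$. Before localization, $I$ is isomorphic to $\bigoplus_q H^0(\PP^{\ell-1}\times\PP^a,\cO(q+a,q))$. By the K\"unneth formula these line bundles have no intermediate cohomology. Hence $I$ is a maximal Cohen--Macaulay module, and $R/I$ is Cohen--Macaulay.

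The monomial $\prod_i(x_iy_0)^{a-1}$ is not in $J$, but it lies in $I^j$ whenever $ja\le\ell(a-1)$. For $a=\ell-1$ the ring is Gorenstein and $I^{\ell-2}\not\subseteq J$. For $a=\ell$ we get $I^{\ell-1}\not\subseteq J$.
\end{example}

\section{Sharpness of the Exponent}

Our last theorem shows that \eqref{formula} cannot be improved. The examples come from maximal minors of generic matrices. We use the fact that in characteristic $0$ the algebra generated by these minors is a direct summand of the polynomial ring, as Hochster did in his well-known example of nonvanishing local cohomology. The facts about minors quoted below can be found in \cite{BV}.

\begin{theorem}\label{sharp}
Let $\ell\ge h\ge2$ and $n=\ell-\lfloor(\ell-2)/(h-1)\rfloor$. There are a local ring $R$, an ideal $I$ of analytic spread $\ell$ with $\pd R/I=h$, and a reduction $J$ of $I$ such that $\ic{I^{n-1}}\not\subseteq J$. The ring can be chosen to be either of the following.
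\begin{enumerate}
\item A hypersurface over $\QQ$ with rational singularities. In this case $\ic{I^{n-1+w}}\not\subseteq J^{w+1}$ for every $w\ge0$.
\item A regular local ring of any sufficiently large prime characteristic.
\end{enumerate}
If $h-1$ divides $\ell-1$, then $I$ can moreover be chosen perfect of height $h$.
\end{theorem}

\begin{proof}
Set $t=\ell-n+1$, so that $(t-1)(h-1)<\ell-1\le t(h-1)$. Choose positive integers $t_i\le t$ and $c_i$, finitely many, with
\[
\sum_i c_i=h-1,\qquad \sum_i t_ic_i=\ell-1.
\]
One can always take every $c_i=1$ and every $t_i\in\{t-1,t\}$; if $t=1$, then $\ell=h$ and every $t_i$ is $1$. If $h-1$ divides $\ell-1$, one can instead take the single pair $(t_1,c_1)=(t,h-1)$. In any case some $t_i$ equals $t$, so $n-1=\ell-t\ge h-1$.

Let $X_i$ be generic $t_i\times(t_i+c_i)$ matrices in disjoint sets of variables. Let $P$ be the polynomial ring over $\QQ$ on their entries, with homogeneous maximal ideal $\m$. Let $\fa_i$ be the ideal of maximal minors of $X_i$, which is perfect of height $c_i+1$, and put $\fa=\prod_i\fa_i$. The minimal resolution of $\fa$ is the tensor product of those of the $\fa_i$, so $\pd P/\fa=h$.

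Let $A_i$ be the algebra generated by the maximal minors of $X_i$, graded so that the minors have degree one. It is the homogeneous coordinate ring of a Grassmannian of dimension $t_ic_i$, whose canonical bundle is $\cO(-t_i-c_i)$. The special fiber ring of $\fa$ is the Segre product $A$ of the $A_i$. So $Z=\Proj A$ is the product of these Grassmannians, and $\fa$ has analytic spread $\dim Z+1=\ell$. Everything so far holds over any field. Choose a system of parameters $a_1,\dots,a_\ell$ of degree one in $A$. It generates a reduction $\fb$ of $\fa$.

\begin{lemma}\label{socle}
There is a form $f\in\prod_i\fa_i^{\,n-1-c_i}$ such that $a_1^wf\notin\fb^{w+1}$ for all $w\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{socle}]
Consider the graded $A$-module $\Omega=\bigoplus_jH^0(Z,\omega_Z(j))$. We regard it as a submodule of $P$ through
\[
\Omega_j=\bigotimes_i(A_i)_{j-t_i-c_i}.
\]
The ring $\bigotimes_iA_i$ is the ring of invariants of $\prod_i\mathrm{SL}_{t_i}$ acting on $P$. The Reynolds operator, followed by projection onto the appropriate multidegrees, is an $A$-linear retraction $P\to\Omega$.

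Since $Z$ is Fano, Kodaira vanishing and Serre duality give $H^q(Z,\omega_Z(j))=0$ for $0<q<\ell-1$ and all $j$. Thus $\Omega$ is a maximal Cohen--Macaulay $A$-module, and $a_1,\dots,a_\ell$ is a regular sequence on it. The largest $j$ with $H^{\ell-1}(Z,\omega_Z(j))\ne0$ is $0$. Hence the top degree of $\Omega/(a_1,\dots,a_\ell)\Omega$ is $\ell$.

Choose $f\in\Omega_\ell$ that is nonzero in this quotient. As a regular sequence is quasi-regular, $a_1^wf\notin(a_1,\dots,a_\ell)^{w+1}\Omega$. Applying the retraction, we see that $a_1^wf\notin\fb^{w+1}$. Finally, $f\in\prod_i\fa_i^{\ell-t_i-c_i}$ and $\ell-t_i\ge n-1$.
\end{proof}

Each $X_i$ has $c_i+1$ maximal minors on consecutive columns. Let $u$ be the product of all these minors, over all $i$. In a diagonal term order their initial terms involve disjoint sets of variables, so the initial term $\mu$ of $u$ is a squarefree monomial. Also $u\in\prod_i\fa_i^{c_i+1}$. If $N\ge h$, then $(N-1)(c_i+1)\ge Nc_i$, and therefore
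\begin{equation}\label{power}
f^Nu^{N-1}\in\fa^{N(n-1)}\qquad(N\ge h).
\end{equation}

For (1), let $R=P_\m[z]/(z^h-u)$, $I=\fa R$ and $J=\fb R$. The local ring $R$ is free over $P_\m$ with basis $1,z,\dots,z^{h-1}$. So $I$ has the same height, projective dimension and analytic spread as $\fa$. By \eqref{power}, $(fz^{h-1})^h\in I^{h(n-1)}$. It follows that
\[
a_1^wfz^{h-1}\in\ic{I^{n-1+w}}.
\]
This element is not in $J^{w+1}$, by freeness and Lemma \ref{socle}.

It remains to see that $R$ has rational singularities. Give the entries of the $X_i$ weights divisible by $h$ for which $\mu$ is the initial form of $u$, and give $z^h$ the weight of $\mu$. Homogenizing produces a flat family over the affine line. Its fiber over $0$ is $z^h=\mu$, and its other fibers are isomorphic to $z^h=u$ by rescaling the variables. Since $\mu$ is squarefree, the special fiber is a normal toric variety and has rational singularities. In a flat family in characteristic $0$, the points at which the fiber has a rational singularity form an open set \cite{E}. So $z^h=u$ has a rational singularity at the origin.

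For (2), clear denominators in $f$ and the $a_j$, and reduce modulo a prime $p\ge h$. For large $p$, the ideal $\fb$ is still a reduction of $\fa$, the form $f$ is still not in $\fb$, and \eqref{power} still holds. Indeed, the first two are conditions on ranks of integer matrices in fixed degrees, and the third follows from the containments for $f$ and $u$. Let $R$ be the localization at $\m$ of the polynomial ring over $\mathbb F_p$, and let $I=\fa^{[p]}R$ and $J=\fb^{[p]}R$ be the Frobenius powers. The Frobenius map of $R$ is flat, so $I$ has the same height and projective dimension as $\fa$. Also $J$ is a reduction of $I$, and $I$ is a reduction of $\fa^pR$. Thus $I$ has analytic spread $\ell$, and \eqref{power} gives
\[
f^pu^{p-1}\in\ic{I^{n-1}}.
\]
If this element were in $J$, flatness would give $u^{p-1}\in(\fb R:f)^{[p]}\subseteq\m^{[p]}R$. That is impossible, because the initial term $\mu^{p-1}$ of $u^{p-1}$ is not in $\m^{[p]}$.

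When a single matrix is used, $I$ is perfect of height $h$ in both (1) and (2).
\end{proof}

\begin{remark}
Taking $h=g$ and $\ell=2g-1$ gives perfect ideals of height $g$ with $\ic{I^{\ell-2}}\not\subseteq J$, so the range in Corollary \ref{perfect}(2) cannot be enlarged. Taking $\ell=t(g-1)+1$ gives $n=t(g-2)+2$ for every $t\ge1$. Thus for $g\ge3$, in contrast with Corollary \ref{perfect}(1), no exponent depending only on $g$ works for all perfect ideals of height $g$.

Theorem \ref{sharp} does not supply regular examples in characteristic $0$. However, when every $c_i$ is $1$, Lemma \ref{socle} gives $\fa^{n-2}\not\subseteq\fb$ in $P_\m$. So for regular rings containing $\QQ$ the optimal exponent is $n$ or $n-1$.
\end{remark}

\end{document}
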